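\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\title{Pathwise Efficient Discretization of\\ Stochastic Integrals in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
An explicit rule is constructed for discretizing a multidimensional
stochastic integral under proportional or concave transaction costs.
The rule uses no model for the integrand.
For a constant covariance matrix, on every path and at every horizon,
its error plus cost is within a factor $O(\log\kappa/\log\log\kappa)$
of the minimum attainable with full knowledge of the future,
where $\kappa$ is the condition number of the correlation matrix.
The factor does not depend on the number of assets, their volatilities
or their cost coefficients, and its order is optimal.
For a continuous random covariance the bound holds with an explicit
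remainder which is negligible for small costs.
On a grid of $N$ dates, the best factor valid for all covariance matrices
is of order $\log N/\log\log N$ for fixed, concave and proportional costs,
and is bounded for superlinear power costs.
The main tool is a wavelet expansion in which each coefficient is observed
before its wavelet begins.
\end{abstract}

\section{Introduction}
To implement a stochastic integral $X\cdot Y$ one replaces $X$ by a
simple predictable process $\xi$. This creates the error
$Z[\xi]=(X-\xi)\cdot Y$, and each jump of $\xi$ has a price.
In hedging, $Y$ is the vector of $d$ asset prices, $X$ is the frictionless
portfolio and $\xi$ is the portfolio actually held.
Suppose that $Y$ is a locally square integrable martingale with
$\mathrm{d}\langle Y\rangle_t=Q\,\mathrm{d}t$, and write
$|x|_Q^2=x^\top Qx$. The sum of $\langle Z[\xi]\rangle_T$ and the
transaction cost is
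\begin{equation}\label{J}
J_T[\xi]=\int_0^T|X_t-\xi_t|_Q^2\,\mathrm{d}t+C_T[\xi],\qquad
C_T[\xi]=\sum_{0\le t<T}c(\Delta\xi_t),
\end{equation}
where
\begin{equation}\label{c}
c(x)=\sum_{i=1}^d a_i|x^i|^\beta 1_{\{x^i\ne0\}},\qquad a_i>0,\quad\beta\ge0.
\end{equation}
The values $\beta=0$ and $\beta=1$ give fixed and proportional costs.

For $d=1$, $\beta\in[0,2)$ and a continuous semimartingale $X$,
Fukasawa~\cite{F} found the sharp asymptotic relation between error and
cost in a class of schemes with restricted bias, together with
efficient schemes based on hitting times. He also showed that exponential
utility leads, in a scaling limit, to a criterion of the form (\ref{J}).
With several correlated assets the problem is much harder,
because an error in one asset can be offset by trading others.
Under proportional costs, even the small cost limit in a known diffusion
model is a $d$-dimensional free boundary problem, for which no general
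explicit solution is known~\cite{PST}.
We ask for an explicit rule that is provably close to optimal for any
number of assets, any size of the costs and any integrand.

We compare with the best strategy in hindsight,
\begin{equation*}
J^*_T=\inf_\xi J_T[\xi],
\end{equation*}
where the infimum is taken path by path over all step functions starting
from $0$. No admissible strategy does better than $J_T^*$ in any model.
Let $\kappa$ be the condition number of the correlation matrix of $Q$, and put
\begin{equation*}
L(x)=\frac{\log(16x)}{\log\log(16x)},\qquad x\ge1.
\end{equation*}
Our main result is that for $\beta\in(0,1]$ there is an explicit
nonanticipative rule $X\mapsto\hat X$ such that
\begin{equation}\label{main}
J_T[\hat X]\le M_\beta L(\kappa)J^*_T
\end{equation}
for every locally square integrable path $X$ and every $T$.
The constant $M_\beta$ depends on $\beta$ only.
In particular $\mathbb{E}[J_T[\hat X]]$ is within this factor of the value
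of the stochastic control problem in all models for $X$ at once, including
those with jumps or rough paths. If $\kappa$ grows polynomially in $d$,
as it does for equally and positively correlated assets, the factor is
$O(\log d/\log\log d)$.
The order $L(\kappa)$ cannot be improved, even when $X$ is a bounded
martingale of known law. We do not determine the best constant $M_\beta$.

The rule has two stages. The first treats each asset separately by
hitting times, which alone gives the factor $\kappa$.
The second expands the remaining error in piecewise constant wavelets, each
of which begins after its coefficient has been observed.
It replaces each coefficient by the solution of a one-period trading problem,
which is a lasso problem if $\beta=1$.
No dynamic programming equation has to be solved.

Section~2 gives the expansion and an inequality for its coefficients.
Section~3 treats a single asset. In Section~4 we prove (\ref{main}) and its
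optimality, and extend it to random, time-dependent $Q$ and $a_i$.
In Section~5 trading is restricted to $N$ dates and the bounds are uniform in
$Q$. There the optimal factor is of order $L(N)$ for $\beta\in[0,1]$
and is bounded for $\beta>1$.

We end this section with related work.
Gobet and Landon~\cite{GL} and Altarovici, Muhle-Karbe and Soner~\cite{AMS}
found explicit asymptotic solutions in several dimensions when one fixed
cost is paid per date. Possama\"i, Soner and Touzi~\cite{PST} treated
proportional costs, Cai, Rosenbaum and Tankov~\cite{CRT} gave asymptotic
lower bounds for general costs by linear programming, and
Rosenbaum and Tankov~\cite{RT} treated jumps.
Tractable rules for many assets were obtained by Ekren, Liu and
Muhle-Karbe~\cite{ELM}, who optimize the rebalancing frequency, and by
Emschwiller, Petit and Bouchaud~\cite{EPB} in a mean-field approximation.
These results are asymptotic and rely on a probabilistic model.

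The ratio $J_T[\hat X]/J^*_T$ is the competitive ratio of online optimization.
For $\beta=1$, in discrete time, our problem is a case of convex function
chasing, which goes back to Friedman and Linial~\cite{FL}.
For general convex losses the ratio is bounded if $d=1$~\cite{Ba}.
It is of order $d$ for every norm, by Sellke~\cite{Se} and
Christianson~\cite{Ch}. For Euclidean movement costs and losses with
condition number $\kappa$ it is of order $\kappa^{1/3}$, by Argue, Gupta and
Guruganesh~\cite{AGG} and He, Yang, Jiang and Zhang~\cite{HYJZ}.
Those works let the shape of the loss change arbitrarily at every date.
Our logarithmic bounds use the persistence of the covariance, and they
also cover nonconvex costs.
A fixed quadratic loss with a squared Euclidean cost was studied by
Bhuyan, Mukherjee and Wierman~\cite{BMW}.

Several ideas in the proofs are borrowed. Wavelet thresholding is due to
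Donoho and Johnstone~\cite{DJ}, and was used for online forecasting by Baby
and Wang~\cite{BW}. Reproducing formulas with one-sided kernels appear in
Rychkov~\cite{Ry}. Lemma~\ref{count} is a variant of the weak type
estimates of Cohen, Dahmen, Daubechies and DeVore~\cite{CDDD}.
The lower bound adapts the example of nested faces of a cube from~\cite{FL}.

\section{A predictable wavelet expansion}
This section is deterministic. A {\it step path} is a left-continuous,
piecewise constant function $\xi$ on $\mathbb{R}$ which vanishes on
$(-\infty,0]$ and has finitely many jumps $\Delta\xi_t=\xi_{t+}-\xi_t$ on each
bounded interval. We write $\|\cdot\|$ for the norm of $L^2(\mathbb{R})$
and $f_I$ for the average of $f$ over $I$.
Throughout the paper, $M$ denotes an absolute constant and $M_\beta$ a
constant depending only on $\beta$. Both may change from line to line.

Fix an integer $b\ge2$ and let $\tau$ range over $\{b^j;j\in\mathbb{Z}\}$.
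The {\it cells} of length $\tau$ are $I_{\tau,k}=(k\tau,(k+1)\tau]$,
$k\in\mathbb{Z}$. Let $E_\tau$ be the operator of averaging over these cells
and let $S_\tau f(t)=f(t-\tau)$. Define
\begin{equation*}
\begin{split}
&P_\tau=(2S_\tau-S_\tau^2)E_\tau,\qquad
\psi_{\tau,k}=(P_\tau-P_{b\tau})1_{(k\tau,\infty)},\\
&e_{\tau,k}(f)=f_{I_{\tau,k}}-f_{I_{\tau,k-1}}.
\end{split}
\end{equation*}
Thus $P_\tau$ extrapolates linearly from the two preceding cells, and
$e_{\tau,k}(f)$ is known at time $(k+1)\tau$.

\begin{lem}\label{bessel}
For $f\in L^2(\mathbb{R})$ we have
$\sum_{\tau,k}\tau|e_{\tau,k}(f)|^2\le47\|f\|^2$.
\end{lem}
{\it Proof: }
The functions $f_\sigma=(E_\sigma-E_{b\sigma})f$ are orthogonal and
$E_\tau f=\sum_{\sigma\ge\tau}f_\sigma$. For $\sigma\ge\tau$ the function
$f_\sigma-S_\tau f_\sigma$ vanishes except on the first $\tau$ units of each
cell of length $\sigma$. There it equals the difference of two consecutive
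values of $f_\sigma$. Hence
\begin{equation*}
\Big(\sum_k\tau|e_{\tau,k}(f)|^2\Big)^{1/2}
=\|E_\tau f-S_\tau E_\tau f\|
\le2\sum_{\sigma\ge\tau}(\tau/\sigma)^{1/2}\|f_\sigma\|.
\end{equation*}
Young's convolution inequality gives the result, since
$4(1-2^{-1/2})^{-2}<47$. \hfill////

\begin{lem}\label{frame}
\begin{enumerate}
\item $\psi_{\tau,k}$ is a linear combination of five functions
$1_{(s,\infty)}$, with $s\in\tau\mathbb{Z}$, $s\ge(k+1)\tau$ and coefficients
in $[-2,2]$.
\item If $\sum\tau|r_{\tau,k}|^2<\infty$, then $\sum r_{\tau,k}\psi_{\tau,k}$
converges unconditionally in $L^2$ and
\begin{equation}\label{synth}
\Big\|\sum_{\tau,k}r_{\tau,k}\psi_{\tau,k}\Big\|^2
\le Mb^4\sum_{\tau,k}\tau|r_{\tau,k}|^2.
\end{equation}
\item If $f\in L^2(\mathbb{R})$ vanishes on $(-\infty,0]$, then
\begin{equation}\label{expand}
(P_\tau-P_{b\tau})f=\sum_{k\ge0}e_{\tau,k}(f)\psi_{\tau,k},\qquad
f=\sum_\tau\sum_{k\ge0}e_{\tau,k}(f)\psi_{\tau,k}.
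\end{equation}
\end{enumerate}
\end{lem}
{\it Proof: }
Put $H=1_{(k\tau,\infty)}$. The function $P_\tau H$ is $0$ up to $(k+1)\tau$,
is $2$ on the next cell and is $1$ afterwards. Let $I$ be the cell of length
$b\tau$ containing $I_{\tau,k}$ and let $\theta=H_I\in(0,1]$.
The function $P_{b\tau}H$ is $0$ up to the end of $I$, takes the values
$2\theta$ and $2-\theta$ on the next two cells of length $b\tau$, and is $1$
afterwards. This proves the first assertion. It also shows that
$|\psi_{\tau,k}|\le2$ and that $\psi_{\tau,k}$ vanishes after $(k+3b)\tau$.
Moreover $\int\psi_{\tau,k}=0$, because
\begin{equation*}
\int(P_\tau H-H)=-\tau+\tau=0,\quad
\int(P_{b\tau}H-H)=b\tau\{-\theta+(2\theta-1)+(1-\theta)\}=0.
\end{equation*}

Let $h_{\tau,j}=1_{I_{\tau,j}}-1_{I_{\tau,j-1}}$.
Since $\int fh_{\tau,j}=\tau e_{\tau,j}(f)$, Lemma~\ref{bessel} and duality give
$\|\sum r'_{\tau,j}h_{\tau,j}\|^2\le47\sum\tau|r'_{\tau,j}|^2$.
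Summation by parts gives
\begin{equation*}
\psi_{\tau,k}=\sum_{j=k+1}^{k+3b}\lambda_{k,j}h_{\tau,j},\qquad
\lambda_{k,j}=\frac1\tau\int_{j\tau}^\infty\psi_{\tau,k},\qquad
|\lambda_{k,j}|\le6b.
\end{equation*}
The matrix $(\lambda_{k,j})$ has at most $3b$ nonzero entries in each row and
column, so its norm on $\ell^2$ is at most $18b^2$. This proves (\ref{synth}).

Finally, $E_\tau f=\sum_{k\ge0}e_{\tau,k}(f)1_{(k\tau,\infty)}$ is a locally
finite sum and $P_\tau-P_{b\tau}=(P_\tau-P_{b\tau})E_\tau$. This gives the
first identity in (\ref{expand}). The second follows by telescoping, since in
$L^2$ we have $P_\tau f\to f$ as $\tau\to0$ and $P_\tau f\to0$ as
$\tau\to\infty$. \hfill////

\medskip
Each jump of a step path contributes to its coefficients at infinitely many
scales. The next lemma shows that only logarithmically many of these
scales matter.

\begin{lem}\label{count}
Let $\beta\in(0,1]$, $a>0$ and $\Lambda\ge1$. For every real step path
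$\zeta\in L^2(\mathbb{R})$,
\begin{equation*}
\begin{split}
&\sum_{\tau,k}\min\{a|e_{\tau,k}(\zeta)|^\beta,\
\Lambda\tau|e_{\tau,k}(\zeta)|^2\}\\
&\qquad\le47\|\zeta\|^2
+M_\beta(1+\log_b\Lambda)\,a\sum_s|\Delta\zeta_s|^\beta.
\end{split}
\end{equation*}
\end{lem}
{\it Proof: }
Let $\mu=a\sum_s|\Delta\zeta_s|^\beta\delta_s$, which we may suppose finite. Put
\begin{equation*}
p=\frac{\beta}{2-\beta},\qquad\theta_\tau=a^{1+p}\tau^{-p},\qquad
x_{\tau,k}=\frac{a|e_{\tau,k}(\zeta)|^\beta}{\theta_\tau}.
\end{equation*}
Then $\tau|e_{\tau,k}(\zeta)|^2=\theta_\tau x_{\tau,k}^{2/\beta}$.
A term with $x_{\tau,k}>1$ is therefore at most $\tau|e_{\tau,k}(\zeta)|^2$.
By Lemma~\ref{bessel}, these terms sum to at most $47\|\zeta\|^2$.

A term with $x_{\tau,k}\le1$ is at most $\theta_\tau\phi(x_{\tau,k})$, where
$\phi(x)=\min\{1,x,\Lambda x^2\}$. The function $\phi$ is nondecreasing and
$\phi(x+y)\le4\phi(x)+4\phi(y)$. By subadditivity of $|\cdot|^\beta$,
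\begin{equation*}
a|e_{\tau,k}(\zeta)|^\beta\le\mu(I_{\tau,k-1})+\mu(I_{\tau,k}).
\end{equation*}
So these terms sum to at most
\begin{equation*}
8\sum_{\tau,k}\theta_\tau\phi\Big(\frac{\mu(I_{\tau,k})}{\theta_\tau}\Big)
=8\int\sum_\tau\min\Big\{\frac1{y_\tau(s)},\,1,\,\Lambda y_\tau(s)\Big\}
\mu(\mathrm{d}s),
\end{equation*}
where $y_\tau(s)=\mu(I_{\tau,k})/\theta_\tau$ for $s\in I_{\tau,k}$.
The cells are nested, so $y_{b\tau}(s)\ge b^py_\tau(s)>0$ at each atom $s$.
In the inner sum, the scales with $y_\tau(s)\ge1$ contribute at most
$(1-2^{-p})^{-1}$, and so do those with $y_\tau(s)\le1/\Lambda$.
At most $1+p^{-1}\log_b\Lambda$ scales remain. \hfill////

\section{Efficiency for a single asset}
We first make the problem precise. An {\it integrand} is a locally square
integrable function $X:\mathbb{R}\to\mathbb{R}^d$ vanishing on $(-\infty,0]$.
The matrix $Q$ is positive definite, and $J^*_T$ is the infimum of (\ref{J})
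over all step paths. A {\it rule} is a measurable map from integrands $X$ to
step paths $\hat X$ such that, for every $t$, the restriction of $\hat X$ to
$[0,t]$ depends only on that of $X$. If $X$ is a predictable process, then
$\hat X$ is adapted and left-continuous, hence a simple predictable process.

We shall use the following reduction repeatedly. Given $T$ and a step path
$\xi$, replace both $X$ and $\xi$ by the constant $\xi_T$ after time $T$.
This does not change $\hat X$ on $[0,T]$, and the new $J_\infty[\xi]$ equals
the old $J_T[\xi]$. So it suffices to compare a rule with $\xi$ when
$T=\infty$ and $J_\infty[\xi]<\infty$.

Now let $d=1$, $Q=1$ and $c(x)=a|x|^\beta$ with $\beta\in(0,1]$.
Put $t_0=0$, $y_0=0$ and
\begin{equation}\label{hit}
\begin{split}
&t_n=\inf\Big\{t>t_{n-1};\ \sup_{t_{n-1}\le r<t}
(t-r)|X_{(r,t]}-y_{n-1}|^{2-\beta}\ge a\Big\},\\
&y_n=X_{W_n},\qquad\eta_t=y_n\ \text{ for }t\in(t_n,t_{n+1}].
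\end{split}
\end{equation}
Here $W_n=(r_n,t_n]$, and $r_n$ is the largest $r$ attaining the supremum at
$t=t_n$. The recursion stops if $t_n=\infty$. In words, we trade when the
average of $X$ over some recent window is far from the current position, and
we move to that average.

\begin{thm}\label{one}
Formula (\ref{hit}) defines a rule. For every integrand $X$, step path $\xi$
and $T\in(0,\infty]$,
\begin{equation*}
\int_0^T|\xi_t-\eta_t|^2\mathrm{d}t+C_T[\eta]\le M_\beta J_T[\xi].
\end{equation*}
In particular $J_T[\eta]\le M_\beta J_T^*$.
\end{thm}
{\it Proof: }
Let $\gamma=(1-\beta)/(2-\beta)\in[0,1/2)$. The quantity under the supremum in
(\ref{hit}) is the $(2-\beta)$-th power of
\begin{equation*}
(t-r)^{-\gamma}\Big|\int_r^t(X_s-y_{n-1})\mathrm{d}s\Big|.
\end{equation*}
By the Cauchy--Schwarz inequality, this function of $(r,t)$ extends
continuously by $0$ to $r=t$. Hence $t_n>t_{n-1}$. If $t_n<\infty$, then $r_n$
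exists and $m_n=y_n-y_{n-1}$ satisfies
\begin{equation}\label{eq}
|W_n||m_n|^{2-\beta}=a.
\end{equation}

Suppose $J=J_\infty[\xi]<\infty$. Put $g=X-\xi$,
$\mu=a\sum_s|\Delta\xi_s|^\beta\delta_s$, $g_n=g_{W_n}$ and $g_0=0$.
Since $y_n=\xi_{W_n}+g_n$, we have, with $t_{-1}=0$,
\begin{equation*}
a|m_n|^\beta\le\mu([t_{n-2},t_n))+a|g_n|^\beta+a|g_{n-1}|^\beta.
\end{equation*}
If $|g_n|^\beta>|m_n|^\beta/4$, then (\ref{eq}) gives
$a|g_n|^\beta\le4^{2/\beta}|W_n|g_n^2$. So in all cases
\begin{equation*}
a|g_n|^\beta\le\frac14a|m_n|^\beta+4^{2/\beta}\int_{W_n}g^2.
\end{equation*}
The windows $W_n$ are disjoint. Summing both inequalities over $n\le n_0$,
for any $n_0$ with $t_{n_0}<\infty$, and then increasing $n_0$, we obtain
\begin{equation}\label{move}
\sum_{n:t_n<\infty}a(|m_n|^\beta+|g_n|^\beta)\le M_\beta J.
\end{equation}
This bounds $C_\infty[\eta]$. It also shows that the $t_n$ do not accumulate,
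whatever the integrand. Indeed, we may apply (\ref{move}) to $X1_{[0,T]}$ and
$\xi=0$, and (\ref{eq}) gives $|m_n|^{2-\beta}\ge a/T$ whenever $t_n\le T$.

It remains to bound $\zeta=\xi-\eta$. We have
$a|\zeta_{0+}|^\beta=\mu(\{0\})$ and
$a|\zeta_{t_n+}|^\beta\le\mu(W_n)+a|g_n|^\beta$ for $n\ge1$. Hence
\begin{equation}\label{start}
\sum_na|\zeta_{t_n+}|^\beta\le M_\beta J.
\end{equation}
If $I$ is an interval contained in a holding period $(t_n,t_{n+1}]$, then
(\ref{hit}) and the weighted arithmetic-geometric mean inequality give, for
every $h>0$,
\begin{equation}\label{win}
\Big|\int_I(X-\eta)\Big|\le a^{1-\gamma}|I|^\gamma
=(h|I|)^\gamma(ah^{\beta-1})^{1-\gamma}\le\frac12h|I|+ah^{\beta-1}.
\end{equation}
Fix $T<\infty$. Split $\{\zeta>h\}\cap(0,T]$ and $\{\zeta<-h\}\cap(0,T]$ into
maximal intervals lying within holding periods, and let $\nu(h)$ be the total
number of these intervals. Each begins either at a time $t_n$ with
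$|\zeta_{t_n+}|>h$, or at a jump of $\xi$ inside a holding period at which
$\zeta$ or $-\zeta$ crosses $h$ upwards. Since
$\int_u^vh^{\beta-1}\mathrm{d}h\le(v-u)^\beta/\beta$ for $0\le u\le v$,
(\ref{start}) gives
\begin{equation*}
a\int_0^\infty\nu(h)h^{\beta-1}\mathrm{d}h
\le\frac1\beta\Big(\sum_na|\zeta_{t_n+}|^\beta+\mu(\mathbb{R})\Big)
\le M_\beta J.
\end{equation*}
Write $\zeta=\int_0^\infty(1_{\{\zeta>h\}}-1_{\{\zeta<-h\}})\mathrm{d}h$
and apply (\ref{win}) to each interval. We get
\begin{equation*}
\int_0^T(X-\eta)\zeta\le\frac14\int_0^T\zeta^2+M_\beta J.
\end{equation*}
Finally $(X-\eta)\zeta=(g+\zeta)\zeta\ge\frac34\zeta^2-g^2$, so
$\int_0^T\zeta^2\le M_\beta J$. Let $T\to\infty$. \hfill////

\begin{rem}\upshape
For $\beta=0$ no bound independent of the horizon exists, even if $d=1$.
Let $a=1$ and $n\ge2$, and let $\alpha_1,\dots,\alpha_n$ be independent
symmetric signs. Take $n$ consecutive periods, the $k$-th of length $n^{2k}$,
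and put $X=\sum_{j\le k}\alpha_jn^{-j}$ on the $k$-th. A single trade to the
final value gives $J_T^*\le1+4/n$. With probability at least $1/2$, the position
with which a rule enters the $k$-th period is at distance at least $n^{-k}$
from the new value of $X$. The rule then pays at least $1$ in that period, in
cost or in error. So its expected total is at least $n/2$.
Fixed costs are treated in Section~5.
\end{rem}

\section{Efficiency for correlated assets}
\subsection{An efficient rule}
Let $d$ be arbitrary and let $c$ be given by (\ref{c}) with $\beta\in(0,1]$.
Put $q_i=\lambda Q_{ii}$, where $\lambda$ is the smallest eigenvalue of the
correlation matrix $(Q_{ij}/\sqrt{Q_{ii}Q_{jj}})$. Then
\begin{equation}\label{sandwich}
\sum_iq_i|x^i|^2\le|x|_Q^2\le\kappa\sum_iq_i|x^i|^2.
\end{equation}
Take $b=\lceil(\log(16\kappa))^{1/5}\rceil\ge2$ in Section~2, so that
\begin{equation}\label{b}
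b^4+\log_b\kappa\le ML(\kappa).
\end{equation}
For each $i$, let $\eta^i$ be the rule (\ref{hit}) applied to $X^i$ with
$a=a_i/q_i$. Put $F=X-\eta$ and define
\begin{equation}\label{rule}
\begin{split}
&\hat X=\eta+\sum_\tau\sum_{k\ge0}u_{\tau,k}\psi_{\tau,k},\\
&u_{\tau,k}\in\mathop{\mathrm{argmin}}_{u\in\mathbb{R}^d}
\big\{c(u)+b^4\tau|e_{\tau,k}(F)-u|_Q^2\big\}.
\end{split}
\end{equation}
If the minimizer is not unique we take the lexicographically smallest, which
is a Borel choice.

\begin{thm}\label{upper}
Let $\beta\in(0,1]$. Formula (\ref{rule}) defines a rule, and for every
integrand $X$ and every $T>0$,
\begin{equation*}
J_T[\hat X]\le M_\beta L(\kappa)J^*_T.
\end{equation*}
\end{thm}
{\it Proof: }
The vector $u_{\tau,k}$ is known at time $(k+1)\tau$, and $\psi_{\tau,k}$
vanishes up to that time. So $\hat X$ is nonanticipative.
To see that it is a step path, we show that only finitely many
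$u_{\tau,k}$ with $(k+1)\tau\le T$ are nonzero.
Choose $\delta>0$ with $c(x)\ge\delta|x|_Q^\beta$ for all $x$.
Write $u=u_{\tau,k}$ and $e=e_{\tau,k}(F)$. Comparison of $u$ with $0$ gives
$|u|_Q\le2|e|_Q$ and $c(u)\le2b^4\tau|e|_Q|u|_Q$. If $u\ne0$, it follows that
\begin{equation*}
\delta\le4b^4\tau|e|_Q^{2-\beta}
\le4b^4\tau^{\beta/2}\Big(2\int_0^T|F|_Q^2\Big)^{1-\beta/2}.
\end{equation*}
Thus $\tau$ is bounded away from $0$, which leaves finitely many pairs
$(\tau,k)$.

Now let $J=J_\infty[\xi]<\infty$. Put $G=X-\xi$ and $\zeta=\xi-\eta$, so that
$F=G+\zeta$. Apply Theorem~\ref{one} to each coordinate, multiply by $q_i$ and
sum. The first inequality in (\ref{sandwich}) gives
\begin{equation}\label{first}
\sum_iq_i\|\zeta^i\|^2+C_\infty[\eta]+C_\infty[\zeta]\le M_\beta J.
\end{equation}
In particular $F\in L^2$.

Let $\Gamma_{\tau,k}$ be the minimum value in (\ref{rule}). We bound it with
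the competitor $v$ defined by $v^i=e_{\tau,k}(\zeta^i)$ if
\begin{equation*}
a_i|e_{\tau,k}(\zeta^i)|^\beta\le b^4\kappa q_i\tau|e_{\tau,k}(\zeta^i)|^2,
\end{equation*}
and $v^i=0$ otherwise. By the second inequality in (\ref{sandwich}),
\begin{equation*}
\Gamma_{\tau,k}\le2b^4\tau|e_{\tau,k}(G)|_Q^2
+2\sum_i\min\big\{a_i|e_{\tau,k}(\zeta^i)|^\beta,\
b^4\kappa q_i\tau|e_{\tau,k}(\zeta^i)|^2\big\}.
\end{equation*}
Apply Lemma~\ref{bessel} to the coordinates of $Q^{1/2}G$, and
Lemma~\ref{count} to $\zeta^i$ with $a=a_i/q_i$ and $\Lambda=b^4\kappa$.
With (\ref{first}) and (\ref{b}) this yields
\begin{equation*}
\begin{split}
\sum_{\tau,k}\Gamma_{\tau,k}
&\le94b^4\int|G|_Q^2+94\sum_iq_i\|\zeta^i\|^2
+M_\beta(1+\log_b\kappa)C_\infty[\zeta]\\
&\le M_\beta L(\kappa)J.
\end{split}
\end{equation*}

By subadditivity of $c$ and the first part of Lemma~\ref{frame},
\begin{equation*}
C_\infty[\hat X]\le C_\infty[\eta]+10\sum_{\tau,k}c(u_{\tau,k}).
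\end{equation*}
By (\ref{expand}), we have
$X-\hat X=\sum(e_{\tau,k}(F)-u_{\tau,k})\psi_{\tau,k}$.
Multiplying by $Q^{1/2}$ and applying (\ref{synth}) to each coordinate, we get
\begin{equation*}
\int|X-\hat X|_Q^2\le Mb^4\sum_{\tau,k}\tau|e_{\tau,k}(F)-u_{\tau,k}|_Q^2.
\end{equation*}
Therefore
$J_\infty[\hat X]\le C_\infty[\eta]+M\sum\Gamma_{\tau,k}
\le M_\beta L(\kappa)J$. \hfill////

\subsection{A matching lower bound}
\begin{thm}\label{lower}
Let $\beta\in[0,1]$ and $n\ge2$. Put $d=2^n$, $a_i=1$ and
$T=n+n^2+\dots+n^n$. There are a matrix $Q$ with $\kappa=1+(2n)^n$ and an
integrand $X$, which is the left-continuous version of a bounded martingale
jumping only at integer times, such that $J^*_T\le3$ on every path, while
\begin{equation*}
\mathbb{E}[J_T[\hat X]]\ge\frac n8
\end{equation*}
for every simple predictable process $\hat X$ starting from $0$.
The process $\hat X$ may use independent randomization.
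\end{thm}
{\it Proof: }
Index the assets by $s=(s_1,\dots,s_n)\in\{-1,1\}^n$, and let $\mathbf{1}_s$
be the corresponding unit vectors. Define $v_k\in\mathbb{R}^d$ by $v_k^s=s_k$,
and put
\begin{equation*}
|x|_Q^2=\sum_{k=1}^nn^{-k}(v_k^\top x)^2+n^{-n-1}x^\top x.
\end{equation*}
The diagonal of $Q$ is constant, and the $v_k$ are orthogonal with
$v_k^\top v_k=2^n$. Hence $\kappa=1+(2n)^n$.

Let $\alpha$ be uniformly distributed on $\{-1,1\}^n$.
Put $t_0=0$ and $t_k=t_{k-1}+n^k$, and let $\alpha_k$ be revealed at time
$t_{k-1}$. Define
\begin{equation*}
X_t=\mathbb{E}[\mathbf{1}_\alpha|\alpha_1,\dots,\alpha_k],\qquad
t\in(t_{k-1},t_k],
\end{equation*}
and $X_t=\mathbf{1}_\alpha$ for $t>T$. In the $k$-th period, $v_j^\top X_t$
equals $\alpha_j$ for $j\le k$ and $0$ for $j>k$. The Euclidean distance from
$X_t$ to $\mathbf{1}_\alpha$ is at most $1$. The path which buys
$\mathbf{1}_\alpha$ at time $0$ and holds it pays the cost $1$, and its error
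in the $k$-th period is at most $n^k\sum_{j=k+1}^{n+1}n^{-j}\le2/n$.
Thus $J_T^*\le3$.

The position $\hat X_{t_{k-1}}$ is independent of $\alpha_k$. So with
probability at least $1/2$ we have $\alpha_kv_k^\top\hat X_{t_{k-1}}\le0$.
On this event there are two cases. If $\alpha_kv_k^\top\hat X_t\le1/2$
throughout $(t_{k-1},t_k]$, the error in that period is at least
$n^kn^{-k}/4=1/4$. Otherwise the $\ell^1$ norms of the jumps of $\hat X$ in
$[t_{k-1},t_k)$ sum to more than $1/2$, and these jumps cost at least
$2^{-\beta}\ge1/2$. Each period therefore contributes at least $1/8$ in
expectation. \hfill////

\begin{rem}\upshape
Given a large $\kappa_0$, take the largest $n$ with $1+(2n)^n\le\kappa_0$.
Then $L(\kappa_0)\le Mn$, so the order in Theorem~\ref{upper} is optimal.
The theorem also shows that every rule loses the factor $n/24$ on some
deterministic path. In the model concentrated on that path, $J_T^*$ is the
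value of the ordinary control problem. Hence, for a rule that does not use the
model, the order $L(\kappa)$ is optimal even against adapted strategies.
\end{rem}

\subsection{Random covariance and costs}
Now suppose that $\mathrm{d}\langle Y\rangle_t=Q_t\mathrm{d}t$ and that the
coefficients in (\ref{c}) are processes $a_i(t)$. We assume that $Q_t$ is
positive definite, that $a_i(t)>0$, and that both are continuous and adapted.
Define $J_T$ and $J_T^*$ with these coefficients. Let $q_i(t)$ and $\kappa_t$ be
associated with $Q_t$ as in (\ref{sandwich}), and put
$\kappa^*_T=\max_{t\le T}\kappa_t$.

Let $\sigma_0=0$, and let $\sigma_{l+1}$ be the first $t>\sigma_l$ at which one
of the strict inequalities
\begin{equation*}
\tfrac12Q_{\sigma_l}<Q_t<2Q_{\sigma_l},\qquad
\tfrac12a_i(\sigma_l)<a_i(t)<2a_i(\sigma_l)
\end{equation*}
fails. By continuity these stopping times increase to infinity.
Put $m_0=0$ and $m_{l+1}=X_{(\sigma_l,\sigma_{l+1}]}$.
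On $(\sigma_l,\sigma_{l+1}]$ let $\hat X_t=m_l+\hat X^{(l)}_{t-\sigma_l}$,
where $\hat X^{(l)}$ is the rule (\ref{rule}) applied to the integrand
$(X_{\sigma_l+t}-m_l)_{t>0}$, with the coefficients frozen at $\sigma_l$.
Define
\begin{equation*}
R_T=\sum_{l:\sigma_{l+1}<T}\rho_l,\qquad
\rho_l=\sum_{i=1}^d\frac{a_i(\sigma_l)^{2/(2-\beta)}}
{\{q_i(\sigma_l)(\sigma_{l+1}-\sigma_l)\}^{\beta/(2-\beta)}}.
\end{equation*}
This remainder does not depend on $X$, and it vanishes for constant
coefficients.

\begin{thm}\label{random}
Let $\beta\in(0,1]$. On every path and for every $T>0$,
\begin{equation*}
J_T[\hat X]\le M_\beta L(\kappa_T^*)(J_T^*+R_T).
\end{equation*}
If each $a_i$ is replaced by $\epsilon a_i$, in the criterion and in the rule,
then
\begin{equation*}
\limsup_{\epsilon\to0}\frac{J_T[\hat X]}{J^*_T}\le M_\beta L(\kappa_T^*)
\end{equation*}
on every path on which $X$ is not almost everywhere zero on $[0,T]$.
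\end{thm}
{\it Proof: }
Fix a step path $\xi$ and consider the indices $l$ with $\sigma_l<T$.
Let $c_l$ be the cost frozen at $\sigma_l$ and put
\begin{equation*}
J_l=\int_{\sigma_l}^{\sigma_{l+1}\wedge T}|X_t-\xi_t|^2_{Q_{\sigma_l}}\mathrm{d}t
+\sum_{\sigma_l\le t<\sigma_{l+1}\wedge T}c_l(\Delta\xi_t).
\end{equation*}
Then $\sum_lJ_l\le2J_T[\xi]$. For $a,w>0$ and $y\in\mathbb{R}$ we have
\begin{equation*}
a|y|^\beta\le wy^2+a^{2/(2-\beta)}w^{-\beta/(2-\beta)}.
\end{equation*}
Suppose $\sigma_{l+1}<T$. Apply this inequality to each coordinate of the
average $\bar G$ of $X-\xi$ over $(\sigma_l,\sigma_{l+1}]$, with
$w=q_i(\sigma_l)(\sigma_{l+1}-\sigma_l)$. It gives $c_l(\bar G)\le J_l+\rho_l$.
By subadditivity,
\begin{equation}\label{reset}
c_l(\xi_t-m_{l+1})\le2J_l+\rho_l,\qquad t\in(\sigma_l,\sigma_{l+1}].
\end{equation}
Put $s_l=c_l(\xi_{\sigma_l+}-m_l)$. Then $s_0\le J_0$. Since
$c_l\le2c_{l-1}$, (\ref{reset}) gives $s_l\le J_l+4J_{l-1}+2\rho_{l-1}$ for
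$l\ge1$.

Let $\hat J_l$ be the error plus cost of $\hat X^{(l)}$, with frozen
coefficients, up to time $\sigma_{l+1}\wedge T-\sigma_l$.
Theorem~\ref{upper}, with the competitor $(\xi_{\sigma_l+t}-m_l)_{t>0}$, gives
\begin{equation*}
\hat J_l\le M_\beta L(\kappa_T^*)(J_l+s_l).
\end{equation*}
If $\sigma_{l+1}<T$, we pass from $\hat X_{\sigma_{l+1}}$ to $m_{l+1}$ through
$m_l$ and $\xi_{\sigma_l+}$, and use (\ref{reset}) to get
\begin{equation*}
c_l(m_{l+1}-\hat X_{\sigma_{l+1}})\le\hat J_l+s_l+2J_l+\rho_l.
\end{equation*}
The true coefficients are at most twice the frozen ones. Summation over $l$
proves the first assertion.

The times $\sigma_l$ do not depend on $\epsilon$, so
$R_T=O(\epsilon^{2/(2-\beta)})=o(\epsilon)$. There is $\delta>0$, depending on
the path but not on $\epsilon$, such that $C_T[\xi]\le\delta\epsilon$ makes
$\xi$ so small uniformly on $[0,T]$ that its error is at least
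$\frac12\int_0^T|X_t|_{Q_t}^2\mathrm{d}t>0$. Hence $J_T^*\ge\delta\epsilon$ for
small $\epsilon$, and $R_T/J^*_T\to0$. \hfill////

\section{Efficiency on a time grid}
We return to constant coefficients and allow trading only at the dates
$0,1,\dots,N-1$. All paths, including $X$ and the competitors in $J^*_N$, are
now constant on the intervals $(t-1,t]$, $t\in\mathbb{Z}$. The value $X_t$ is
known when the position for $(t-1,t]$ is chosen.
Let $r_\beta(N)$ be the infimum of the numbers $r$ with the following
property: for every $d$, every $Q$ and every cost (\ref{c}), some rule satisfies
$J_N[\hat X]\le rJ_N^*$ for all $X$.

\subsection{Subadditive costs}
The upper bound here holds for every lower semicontinuous
$c:\mathbb{R}^d\to[0,\infty)$ with
\begin{equation}\label{sub}
c(0)=0,\qquad c(x+y)\le c(x)+c(y),\qquad c(\lambda x)\le c(x)
\ \text{ for }|\lambda|\le1.
\end{equation}
Examples are (\ref{c}) with $\beta\in[0,1]$, any norm, a fixed charge per date,
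and sums of these.

\begin{thm}\label{grid}
For every $d$, $Q$, $N$ and every such $c$, there is a rule with
$J_N[\hat X]\le ML(N)J_N^*$ for all $X$. Moreover, for $\beta\in[0,1]$,
\begin{equation*}
M^{-1}L(N)\le r_\beta(N)\le ML(N).
\end{equation*}
\end{thm}
{\it Proof: }
Take $b=\lceil(\log(16N))^{1/5}\rceil$ and put
$w_k(f)=e_{1,k}(f)-e_{1,k-1}(f)$. Then $X-P_1X=w_k(X)$ on $I_{1,k}$.
Since $P_\tau X$ vanishes on $(0,\tau]$, (\ref{expand}) gives, on $(0,N]$,
\begin{equation*}
X=\sum_{0\le k<N}w_k(X)1_{I_{1,k}}
+\sum_{\tau\ge1,\ k\ge0,\ (k+1)\tau<N}e_{\tau,k}(X)\psi_{\tau,k}.
\end{equation*}
Define $\hat X$ by replacing each coefficient $e$ in this formula by a Borel
choice of a minimizer of $c(u)+b^4\tau|e-u|_Q^2$, where $\tau=1$ for the
coefficients $w_k$. This is a rule. As in the proof of Theorem~\ref{upper},
Lemma~\ref{frame} and (\ref{sub}) bound $J_N[\hat X]$ by $M$ times the sum of
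the minimum values.

In each minimization, take the corresponding coefficient of a competitor $\xi$.
By Lemma~\ref{bessel}, the quadratic terms sum to at most
$Mb^4\int_0^N|X-\xi|_Q^2$. The vector $e_{\tau,k}(\xi)$ is a combination, with
weights in $[0,1]$, of the jumps of $\xi$ in $((k-1)\tau,(k+1)\tau)$.
So (\ref{sub}) gives $\sum_kc(e_{\tau,k}(\xi))\le2C_N[\xi]$ for each $\tau$.
Likewise $\sum_kc(w_k(\xi))\le2C_N[\xi]$. There are at most $1+\log_bN$ scales.
Hence
\begin{equation*}
J_N[\hat X]\le M(b^4+\log_bN)J_N[\xi]\le ML(N)J_N[\xi].
\end{equation*}

For the lower bound let $N\ge8$, and apply Theorem~\ref{lower} with the largest
$n$ such that $2n^n\le N$. The competitor in that theorem pays nothing after
$T$, so $r_\beta(N)\ge n/24\ge L(N)/M$. For $N<8$ use $r_\beta(N)\ge1$.
\hfill////

\medskip
This rule solves at most $3N$ one-period problems in total. They are convex
problems when $c$ is a norm.

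\subsection{Superlinear costs}
For $\beta>1$ the logarithm disappears. We identify paths with sequences on
$\mathbb{Z}$, and put $S=S_1$ and $\nabla=1-S$. A polynomial in $S$ is identified
with its sequence of coefficients. Call a family $(H_k)_{k\ge0}$ of such
polynomials {\it bounded} if $\deg H_k\le M2^k$ and $\|H_k\|_{\ell^1}\le M$.
Call it {\it admissible} if $(H_k)$ and $(2^k\nabla H_k)$ are bounded and the
coefficients of each $H_k$ sum to zero. We need the following standard form of
the Littlewood--Paley inequality.

\begin{lem}\label{LP}
If $(H_k)$ is admissible and $1<p<\infty$, then
\begin{equation*}
\Big\|\Big(\sum_k|H_kf|^2\Big)^{1/2}\Big\|_{\ell^p}\le M_p\|f\|_{\ell^p},\qquad
\Big\|\sum_kH_kf_k\Big\|_{\ell^p}
\le M_p\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{\ell^p}.
\end{equation*}
\end{lem}
{\it Proof: }
We use the vector-valued Calder\'on--Zygmund theorem~\cite{BCP,GLY}.
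It states that convolution with a Hilbert space valued kernel $H$ on
$\mathbb{Z}$ is bounded on $\ell^p$, $1<p<\infty$, if it is bounded on $\ell^2$
and
\begin{equation*}
\sup_{m\ne0}\sum_{|t|>2|m|}|H(t-m)-H(t)|<\infty.
\end{equation*}
The norm depends only on $p$ and these two bounds.
Take $H=(H_k)_k$. The Fourier transform of $H_k$ at $\omega\in[-\pi,\pi]$ is at
most $M\min\{2^k|\omega|,(2^k|\omega|)^{-1}\}$ in modulus, which gives the
$\ell^2$ bound. The sum of $|H_k(t-m)-H_k(t)|$ over $|t|>2|m|$ is at most
$M|m|2^{-k}$, and it vanishes unless $\deg H_k>|m|$. Summing over $k$ gives the
second condition. This proves the first inequality. The same argument applies
to the reflected kernels, and duality gives the second inequality. \hfill////

\begin{thm}\label{convex}
If $\beta>1$, then $r_\beta(N)\le M_\beta$ for all $N$. The bound is attained
by a rule which does not depend on $N$.
\end{thm}
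{\it Proof: }
Define
\begin{equation*}
A_k=2^{-k}\sum_{j=2^k-1}^{2^{k+1}-2}S^j,\qquad
B_k=\tfrac12(S^{2^k}+S^{2^{k+1}}),\qquad D_{k,s}=s+(1-s)B_k.
\end{equation*}
Then $A_0=1$ and $A_{k+1}=A_kB_k$. Put
\begin{equation*}
U_k=A_k^2(1-B_k),\qquad
V_k=30A_k\int_0^1D_{k,s}^2(1-A_kD_{k,s})^2\mathrm{d}s.
\end{equation*}
Let $\Pi(x)=30\int_0^xy^2(1-y)^2\mathrm{d}y$, so that $\Pi(0)=0$ and $\Pi(1)=1$.
Integrating the derivative of $\Pi(A_kD_{k,s})$ in $s$, we find
$U_kV_k=\Pi(A_k)-\Pi(A_{k+1})$. Since $A_kX(t)=0$ for $t<2^k$, telescoping gives
\begin{equation}\label{cald}
X=\sum_{k\ge0}U_kV_kX,
\end{equation}
with finitely many nonzero terms at each time.

Products of bounded families are bounded, and $(2^k\nabla A_k)$ is bounded.
If $(H_k)$ is bounded with zero sums, then $(A_kH_k)$ is admissible and the
family of polynomials $(2^{-k}\nabla^{-1}H_k)$ is bounded. Both $1-B_k$ and
$1-A_kD_{k,s}$ have zero sum. It follows that the four families
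\begin{equation*}
(U_k),\qquad(2^k\nabla U_k),\qquad(V_k),\qquad(2^{-k}\nabla^{-1}V_k)
\end{equation*}
are admissible.

At each time $t$ let $u(t)=(u_k(t))_k$ be the unique minimizer of
\begin{equation*}
\Phi_t(u)=\sum_ia_i\Big(\sum_k4^{-k}|u^i_k|^2\Big)^{\beta/2}
+\sum_k|V_kX(t)-u_k|_Q^2
\end{equation*}
subject to $u_k=0$ for $2^k>t$. Then $\hat X=\sum_kU_ku_k$ is a rule.
By (\ref{cald}),
\begin{equation*}
X-\hat X=\sum_kU_k(V_kX-u_k),\qquad
\nabla\hat X=\sum_k(2^k\nabla U_k)(2^{-k}u_k).
\end{equation*}
Apply the second inequality of Lemma~\ref{LP} coordinate by coordinate, with
$p=2$ to $Q^{1/2}(X-\hat X)$ and with $p=\beta$ to $\nabla\hat X$. For any
competitor $\xi$ we obtain
\begin{equation*}
J_\infty[\hat X]\le M_\beta\sum_t\Phi_t(u(t))
\le M_\beta\sum_t\Phi_t\big((V_k\xi(t))_k\big).
\end{equation*}
Since $2^{-k}V_k\xi=(2^{-k}\nabla^{-1}V_k)\nabla\xi$, the first inequality of
Lemma~\ref{LP} bounds the last sum by
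\begin{equation*}
M_\beta\sum_ia_i\|\nabla\xi^i\|_{\ell^\beta}^\beta
+M\sum_t|X_t-\xi_t|_Q^2\le M_\beta J_\infty[\xi].
\end{equation*}
The reduction of Section~3 completes the proof. \hfill////

\end{document}
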